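\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}
\newcommand{\bx}{{\partial X}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\E}{{\mathcal E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Traces and density on trees with arbitrary weights
\footnotetext{\hspace{-0.35cm}
{\it Mathematics Subject Classification}: 46E35, 31C45, 30L99
\endgraf{{\it Key words and phases}: weighted tree, boundary trace, Newtonian space, capacity, density}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine when first order Sobolev functions on a locally finite weighted tree have limits along almost every geodesic ray, for every boundary measure and every $1\le p<\infty$. No symmetry or volume condition is imposed. We also characterize boundedness of the trace operator and density of compactly supported functions, and for $p>1$ we identify the trace space.
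\end{abstract}

\section{Introduction}

Let $X$ be a rooted tree in which each vertex has finitely many children, and at least one. We identify every edge with the unit interval, and write $|x|$ for the resulting distance from $x$ to the root $0$ and $d|x|$ for the length element. The boundary $\bx$ consists of the rays $[0,\xi)$ issuing from the root. For $x\in X$ put
$$X_x=\{y\in X: x\in[0,y]\},\qquad I_x=\{\xi\in\bx: x\in[0,\xi)\}.$$
Fix $1\le p<\infty$, with conjugate exponent $p'$, and locally integrable Borel functions $\lambda,\mu:X\to(0,\infty)$. They define a metric by $ds=\lambda\,d|x|$ and a measure by $d\mu=\mu\,d|x|$. Our only assumption is the local one $\lambda/\mu\in L^{p'}_{\rm loc}(X,\mu)$. The Newtonian space $N^{1,p}(X)$ has the norm $\E(f;X)^{1/p}$, where
$$\E(f;A)=\int_A(|f|^p+g_f^p)\,d\mu,\qquad g_f=|f'|/\lambda,$$
and $N^{1,p}_0(X)$ is the closure of its compactly supported elements. We write $f(\xi)$ for the limit of $f$ along $[0,\xi)$ when it exists. Let $\nu$ be any Borel probability measure on $\bx$. If $f(\xi)$ exists and is finite for $\nu$-a.e.\ $\xi$, we say that the trace $\Tr f(\xi):=f(\xi)$ exists.

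Koskela, Nguyen and Wang \cite{KNW} studied the radial case, in which $X$ is $K$-ary, $\lambda$ and $\mu$ depend only on $|x|$, and $\nu$ is uniform. For $\mu(X)<\infty$ they proved that the existence of all traces, boundedness of $\Tr$ into $L^p(\nu)$, and $N^{1,p}_0(X)\ne N^{1,p}(X)$ are each equivalent to the finiteness of one number $R_p$. Without symmetry these three properties are different, see Examples \ref{ex1} and \ref{ex2}. We characterize each of them.

Two functions on the boundary govern the existence of traces. The first is the pointwise form of $R_p$. For $p>1$ let $dr=\lambda^{p'}\mu^{1-p'}\,d|x|$, and set
$$R_p(\xi)=\int_{[0,\xi)}\nu(I_x)^{\frac1{p-1}}\,dr(x)\quad(p>1),\qquad
R_1(\xi)=\operatorname*{ess\,sup}_{x\in[0,\xi)}\frac{\lambda(x)\nu(I_x)}{\mu(x)}.$$
The second compares $\nu(I_x)$ with the Sobolev capacity of the point $x$ in its own subtree:
$$c(x)=\inf\{\E(f;X_x): f\in N^{1,p}(X_x),\ f(x)=1\},\qquad
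S_p(\xi)=\sup_{x\in[0,\xi)}\frac{\nu(I_x)}{c(x)}.$$
For $p>1$ the function $c$ is the least nonnegative solution of a first order differential equation, see Remark \ref{riccati}. Our main result divides the boundary into three parts.

\begin{thm}\label{main}
Let $1\le p<\infty$.

\noindent (1) Every $f\in N^{1,p}(X)$ has limit $0$ at $\nu$-a.e.\ point of $\{S_p<\infty\}$.

\noindent (2) Every $f\in N^{1,p}(X)$ has a finite limit at $\nu$-a.e.\ point of $\{R_p<\infty=S_p\}$, and for some $f\in N^{1,p}(X)$ this limit is positive at $\nu$-a.e.\ point of the set.

\noindent (3) There is $f\in N^{1,p}(X)$ with $\liminf f=0$ and $\limsup f=1$ along every ray in $\{R_p=S_p=\infty\}$.

\noindent Consequently, $\Tr f$ exists for every $f\in N^{1,p}(X)$ if and only if
\begin{equation}\label{criterion}
\min\{R_p(\xi),S_p(\xi)\}<\infty\quad\text{for $\nu$-a.e. }\xi\in\bx.
\end{equation}
If $\mu(X)<\infty$ or $p=1$, then \eqref{criterion} is equivalent to $R_p<\infty$ $\nu$-a.e.
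\end{thm}

In general \eqref{criterion} cannot be replaced by a condition that involves only the values of $\lambda$, $\mu$ and $\nu(I_x)$ along almost every ray, see Example \ref{ex1}.

Our second result concerns boundedness. For $p>1$ put
\begin{equation}\label{h}
h(x)=\exp\Big(-\int_{[0,x]}c^{\frac1{p-1}}\,dr\Big),\qquad d\rho=h^{-p'}dr .
\end{equation}
The limit $h(\xi)\in[0,1)$ exists along every ray. For $p=1$, call a point \emph{regular} if it is a Lebesgue point of $\lambda$ and $\mu$ and is not a vertex. Call a connected open set $U\subset X$ \emph{admissible} if its topological boundary ${\rm bd}\,U$ consists of regular points, and let $U^\infty$ be the set of rays that eventually stay in $U$.

\begin{thm}\label{bounded}
Let $1\le p,q<\infty$ and assume \eqref{criterion}. For $p>1$ let $d\sigma=h^q\,d\nu$. Then $\Tr:N^{1,p}(X)\to L^q(\nu)$ is bounded if and only if the relevant one of the following conditions holds.

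\noindent (1) Case $1<p\le q$: $\ \int_{X_x}\sigma(I_y)^{p'}d\rho(y)\le C\sigma(I_x)^{p'/q'}$ for all $x\in X$.

\noindent (2) Case $q<p$: $\ \int_\bx\big(\int_{[0,\xi)}\sigma(I_y)^{p'-1}d\rho(y)\big)^{\frac{q(p-1)}{p-q}}d\sigma(\xi)<\infty$.

\noindent (3) Case $p=1$: $\ \nu(U^\infty)^{1/q}\le C\big(\mu(U)+\sum_{x\in{\rm bd}\,U}\mu(x)/\lambda(x)\big)$ for all admissible $U$.
\end{thm}

The third result concerns density. A set $F\subset\bx$ is \emph{polar} if some Borel function $0\le g\in L^p(X,\mu)$ satisfies $\int_{[0,\xi)}g\,ds=\infty$ for all $\xi\in F$.

\begin{thm}\label{density}
For $1\le p<\infty$ the following are equivalent:

\noindent (i) $N^{1,p}_0(X)\subsetneq N^{1,p}(X)$.

\noindent (ii) For some probability measure $\nu$ on $\bx$ we have $R_p<\infty=S_p$ $\nu$-a.e.

\noindent For $p>1$ they are also equivalent to:

\noindent (iii) The set of $\xi$ with $\int_{[0,\xi)}c^{1/(p-1)}dr<\infty$ is not polar.
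\end{thm}

When density fails and $p>1$, one particular measure detects all boundary values. Let $\omega$ be the probability measure on $\bx$ that minimizes $\int_X\omega(I_x)^{p'}d\rho$, and let $L$ be the minimum. We show that
$$v(x)=L-\int_{[0,x]}\omega(I_y)^{p'-1}d\rho(y)$$
decreases strictly from $L$ to $0$ along $\omega$-a.e.\ ray. Let $x(t,\xi)$ be the point of $[0,\xi)$ where $v=\min\{t,L\}$, and let $E_t\phi(\xi)$ be the $\omega$-average of $\phi$ over $I_{x(t,\xi)}$. Define $B^p$ as the space of those $\phi\in L^p(\omega)$ for which
$$\|\phi\|_{B^p}^p=\min\{c(0),L^{1-p}\}\Big|\int_\bx\phi\,d\omega\Big|^p+\int_0^\infty\|\phi-E_t\phi\|^p_{L^p(\omega)}\frac{dt}{t^p}<\infty.$$

\begin{thm}\label{space}
Let $1<p<\infty$ and $N^{1,p}_0(X)\ne N^{1,p}(X)$, and take $\nu=\omega$. Then all traces exist, $h>0$ $\omega$-a.e., and $f\mapsto h^{-1}\Tr f$ is a bounded operator from $N^{1,p}(X)$ onto $B^p$ with kernel $N^{1,p}_0(X)$. It has a bounded linear right inverse. The norms of both operators are bounded in terms of $p$ alone.
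\end{thm}

We do not obtain a description of the trace space for $p=1$. In the radial case our results become explicit.

\begin{cor}\label{radial}
In the radial case, let $1<p<\infty$ and $R_p(a,b)=\int_a^b\lambda(t)^{p'}(K^{\lceil t\rceil}\mu(t))^{1-p'}dt$.

\noindent (1) Suppose that $\mu(X)=\infty$, and define $t_k$ by $\mu(\{|x|<t_k\})=k$. Then $\Tr f$ exists for every $f\in N^{1,p}(X)$ if and only if $\sup_kR_p(t_k,t_{k+1})<\infty$.

\noindent (2) Suppose that $\mu(X)<\infty$ and that $\varrho_n:=R_p(n,\infty)<\infty$. Let $\phi_n$ be obtained by averaging $\phi$ over the sets $I_x$, $|x|=n$. Then
$$\Tr N^{1,p}(X)=\Big\{\phi\in L^p(\nu):\ \sum_{n\ge1}(\varrho_n^{1-p}-\varrho_{n-1}^{1-p})\|\phi-\phi_n\|_{L^p(\nu)}^p<\infty\Big\}.$$
\end{cor}

Part (1) answers the question raised in Section 3 of the first arXiv version of \cite{KNW}. We believe that the journal version contains a criterion of this type, and we claim no novelty for it. Trace spaces for particular radial weights were found in \cite{BBGS,KW}, and other notions of trace are compared in \cite{KNW2}.

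We now comment on earlier work without symmetry. For the homogeneous space, the existence of limits belongs to nonlinear potential theory, in which $R_p$ is a Wolff potential; see \cite{ARSW,CL,Y}. Lemmas \ref{polar}, \ref{kernel} and \ref{equilibrium} are versions of known facts from that theory. The new point in Theorem \ref{main} is that $S_p$ accounts exactly for the effect of the term $\|f\|_{L^p}$. For $p=2$, density was related to the capacity of the boundary in \cite{HKMW}, studied on weighted trees in \cite{NS}, and characterized on unweighted metric graphs by the absence of ends of finite volume in \cite{KMN}. A sufficient condition for discrete trees with flow measures and $1<p<\infty$ appears in \cite{CZZ}.

Theorems \ref{bounded} and \ref{space} for $p>1$ rest on Theorem \ref{iso}, which says that division by $h$ maps $N^{1,p}(X)$ isomorphically onto a homogeneous space. For $p=2$ this is the familiar ground state representation, see \cite{EFK} for trees. For $p\neq2$ the general representation in \cite{PTT} contains a mixed term, whereas on a tree no such term is needed. After this reduction, conditions (1) and (2) of Theorem \ref{bounded} are those found for Hardy operators in \cite{ARS} and \cite{COV}, while (3) follows Maz'ya's isoperimetric method \cite{M}. Linear extension for the homogeneous seminorm on finite trees is due to Fefferman and Klartag \cite{FK} for radial weights, and to Yang, Yuan and Zhao \cite[Theorem 2.1]{YYZ} for arbitrary weights. The parametrization by $v$ and the integral in the $B^p$-norm appear in \cite{YYZ}. Theorem \ref{space} extends their result to infinite trees and to the inhomogeneous norm.

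Section \ref{pre} collects notation and the facts on polar sets. Existence and boundedness of traces are treated in Section \ref{trace-results}, density in Section \ref{density-results}, and trace spaces in Section \ref{spaces}. The results stated above are deduced in Section \ref{proofs}.

\section{Preliminaries}\label{pre}
Constants implicit in $\lesssim$ and $\approx$ depend only on $p$. Constants denoted by $C$ may depend on all the fixed data.

\subsection{Trees and their boundaries}
Write $X^n=\{x\in X:|x|<n\}$ and $m(x)=\nu(I_x)$. The sets $I_x$ are nonempty, depend only on the edge when $x$ is not a vertex, and generate a compact metrizable topology on $\bx$ in which they are open and closed. The functions $R_p$ and $S_p$ are lower semicontinuous. Along $\nu$-a.e.\ ray we have $m>0$. For Borel $\varphi\ge0$, Fubini's theorem gives
\begin{equation}\label{fubini}
\int_\bx\int_{[0,\xi)}\varphi\,d|x|\,d\nu(\xi)=\int_X\varphi\,m\,d|x|.
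\end{equation}

Every set $B\subset X$ contains a countable set $A$ such that the sets $I_x$, $x\in A$, are disjoint and have the same union as the sets $I_x$, $x\in B$. Indeed, choose one point of $B$ for each maximal member of $\{I_x:x\in B\}$. The subtrees $X_x$, $x\in A$, are then disjoint as well. We call $A$ a \emph{selection} from $B$.

\subsection{Newtonian spaces}
All functions considered on $X$ as candidates for Sobolev functions are continuous, and absolutely continuous on each edge. Derivatives are taken in the direction away from the root. The space $N^{1,p}(X)$ consists of those $f$ with $\E(f):=\E(f;X)<\infty$. This agrees with the definition by upper gradients, by the local argument in \cite[Section 2.2]{KNW}. The homogeneous space $\dot N^{1,p}(X)$ has the norm $|f(0)|+\|g_f\|_{L^p(X)}$, and $\dot N^{1,p}_0(X)$ is the closure of its compactly supported elements. For $p>1$ we write $Df=df/dr$, so that
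$$g_f\,ds=|Df|\,dr,\qquad g_f^p\,d\mu=|Df|^p\,dr.$$

On a nondegenerate segment $J$, H\"older's inequality yields
\begin{equation}\label{local}
\max_J|f|\le\mu(J)^{-1/p}\|f\|_{L^p(J,\mu)}+\|\lambda/\mu\|_{L^{p'}(J,\mu)}\|g_f\|_{L^p(J,\mu)}.
\end{equation}
It follows that $N^{1,p}(X)$ is complete, that norm convergence implies locally uniform convergence, and that $1/c$ is locally bounded. The cutoff function that equals $1$ on $X^n$, vanishes off $X^{n+1}$ and is affine in $s$ on each edge belongs to $N^{1,p}(X)$. Hence $c$ is locally bounded too. By homogeneity,
\begin{equation}\label{cap}
c(x)|f(x)|^p\le\E(f;X_x).
\end{equation}

\begin{lem}\label{min}
Let $Y$ be $N^{1,p}(X)$ or $\dot N^{1,p}(X)$. If $0\le w\in Y$ and $0\le u_n\to0$ in $\dot N^{1,p}(X)$, then $\min\{w,u_n\}\to0$ in $Y$.
\end{lem}
\begin{proof}
We have $u_n\to0$ pointwise and $g_w=0$ a.e.\ on $\{w=0\}$. Thus $\min\{w,u_n\}\le w$ tends to zero pointwise, and its gradient is at most $g_{u_n}+g_w\chi_{\{0<w\le u_n\}}$ a.e. Apply dominated convergence.
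\end{proof}

\subsection{Polar sets}
A countable union of polar sets is polar. We write q.e.\ for ``outside a polar set''. By definition, every $f\in\dot N^{1,p}(X)$ has a finite limit q.e. For $p>1$, a set is polar exactly when some $0\le\varphi\in L^p(X,r)$ has infinite $r$-integral along all of its rays.

\begin{lem}\label{polar}
(a) The set $\{R_p=\infty\}$ is polar.

\noindent (b) Every polar subset of $\{R_p<\infty\}$ is $\nu$-null.

\noindent (c) Every compact nonpolar set $F\subset\bx$ carries a probability measure $\nu$ with $\int R_p\,d\nu<\infty$.
\end{lem}
\begin{proof}
(a) For $p>1$ let $W(x)=\int_{[0,x]}m^{p'-1}dr$ and $u=\log(1+W)$. Then $u\to\infty$ along each ray with $R_p=\infty$, and by \eqref{fubini},
$$\int_X|Du|^pdr=\int_X\frac{m^{p'}dr}{(1+W)^p}=\int_\bx\int_{[0,\xi)}\frac{dW}{(1+W)^p}\,d\nu\le\frac1{p-1}.$$
For $p=1$ let $Z_k=\{\lambda m/\mu>2^k\}$. Make a selection from the midpoints of the edges that meet $Z_k$ in positive measure. On each selected edge $e$ put $g_k=\chi_{Z_k}/\int_{Z_k\cap e}ds$, and put $g_k=0$ elsewhere. Then $\int_eg_k\,d\mu\le2^{-k}m|_e$, so $\|g_k\|_{L^1}\le2^{-k}$. Along a ray with $R_1=\infty$ we have $\int g_k\,ds=1$ for every $k$. Take $g=\sum_kg_k$.

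(b) Let $0\le g\in L^p(X)$. By \eqref{fubini}, $G(\xi)=\int_{[0,\xi)}g^pm^{-1}d\mu$ is finite $\nu$-a.e. By H\"older's inequality, $\int_{[0,\xi)}g\,ds$ is at most $R_p(\xi)^{1/p'}G(\xi)^{1/p}$ if $p>1$, and at most $R_1(\xi)G(\xi)$ if $p=1$, for $\nu$-a.e.\ $\xi$.

(c) For $\phi\in C(F)$ let $P(\phi)$ be the infimum of $\|g\|_{L^p}$ over all $g\ge0$ with $\int_{[0,\xi)}g\,ds\ge\phi(\xi)$ on $F$. The functional $P$ is finite and sublinear, and it vanishes when $\phi\le0$. Also $P(1)>0$, since otherwise a sum of competitors would show that $F$ is polar. The Hahn--Banach theorem gives a linear functional $\ell\le P$ with $\ell(1)=P(1)$. It is positive, so $\ell(\phi)=P(1)\int\phi\,d\nu$ for a probability measure $\nu$ on $F$. If $0\le g\in L^p(X)$ has compact support, then $\xi\mapsto\int_{[0,\xi)}g\,ds$ is continuous, and hence $P(1)\int_Xgm\,ds\le\|g\|_{L^p}$. By duality, $m\lambda/\mu\in L^{p'}(X,\mu)$. For $p=1$ this says that $R_1$ is bounded. For $p>1$ it says that $\int R_p\,d\nu=\int_Xm^{p'}dr<\infty$.
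\end{proof}

\section{Trace results}\label{trace-results}

We begin with the existence of limits, for all $1\le p<\infty$.

\begin{prop}\label{zero}
Every $f\in N^{1,p}(X)$ has limit $0$ at $\nu$-a.e.\ point of $\{S_p<\infty\}$.
\end{prop}
\begin{proof}
Fix $M,t>0$. Let $A_n$ be a selection from
$$\{x\in X\setminus X^n:\ |f(x)|\ge t,\ m(x)\le Mc(x)\}.$$
If $S_p(\xi)\le M$ and $\limsup|f|>t$ along $[0,\xi)$, then $\xi\in\bigcup_{x\in A_n}I_x$ for every $n$. By \eqref{cap}, the measure of this union is at most
$$M\sum_{x\in A_n}c(x)\le Mt^{-p}\,\E(f;X\setminus X^n),$$
which tends to zero. Now let $M\to\infty$ and $t\to0$ along sequences.
\end{proof}

The next lemma is the key to the converse. A function of small energy on $X_x$ with value $1$ at $x$ either stays large along a given ray, or it can be folded into a bump that the ray must cross.

\begin{lem}\label{bumps}
There are nonnegative $b,w\in N^{1,p}(X)$ such that, along every ray with $S_p=\infty$, either $\limsup b=\infty$ or $\liminf w>0$.
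\end{lem}
\begin{proof}
For $k\ge1$ let $A_k$ be a selection from $\{x\in X\setminus X^k: c(x)<2^{-k}m(x)\}$. Since $1/c$ is locally bounded, every ray with $S_p=\infty$ contains a point of $A_k$. For $x\in A_k$ choose $u_{k,x}$ on $X_x$ with
$$u_{k,x}(x)=1,\qquad 0\le u_{k,x}\le1,\qquad \E(u_{k,x};X_x)<2^{-k}m(x).$$
Let $b_k=\min\{u_{k,x},1-u_{k,x}\}$ on $X_x$ for each $x\in A_k$, and let $b_k=0$ elsewhere. This function is continuous, because it vanishes on the locally finite set $A_k$. Moreover $\E(b_k)\le2^{-k}\sum_{x\in A_k}m(x)\le2^{-k}$. Hence $b=\sum_kkb_k\in N^{1,p}(X)$.

Extend each $u_{k,x}$ to a nonnegative element of $N^{1,p}(X)$ by using, off $X_x$, a cutoff function that equals $1$ at $x$. There are countably many of these functions, so $w=\sum_{k,x}\varepsilon_{k,x}u_{k,x}\in N^{1,p}(X)$ for suitable $\varepsilon_{k,x}>0$.

Let $S_p(\xi)=\infty$, and let $x_k\in A_k\cap[0,\xi)$. If $u_{k,x_k}>1/2$ on $[x_k,\xi)$ for some $k$, then $\liminf w>0$. Otherwise, for every $k$ there is a point of $[x_k,\xi)$ where $u_{k,x_k}=1/2$. At that point $b\ge k/2$.
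\end{proof}

\begin{prop}\label{diverge}
There is $f\in N^{1,p}(X)$ with $\liminf f=0$ and $\limsup f=1$ along every ray with $R_p=S_p=\infty$.
\end{prop}
\begin{proof}
By Lemma \ref{polar}(a), there is $0\le u\in\dot N^{1,p}(X)$, of the form $u(x)=\int_{[0,x]}g\,ds$, that tends to $\infty$ along every ray with $R_p=\infty$. Take $b,w$ from Lemma \ref{bumps}. By Lemma \ref{min} we may choose $\delta_j>0$ so that $\min\{jw,\delta_ju\}$ has norm at most $2^{-j}$ in $N^{1,p}(X)$. Then
$$F=b+\sum_{j\ge1}\min\{jw,\delta_ju\}\in N^{1,p}(X).$$
Consider a ray with $R_p=S_p=\infty$. Either $\limsup b=\infty$, or $\liminf w>0$ and $\liminf F\ge j\liminf w$ for every $j$. In both cases $F$ is unbounded on the ray. Being continuous, it takes all sufficiently large values on every tail of the ray. Since $|\sin F|\le F$ and $g_{|\sin F|}\le g_F$, the function $f=|\sin F|$ is as required.
\end{proof}

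We turn to boundedness. Until Proposition \ref{p1} we assume that $p>1$, and we write $\kappa=c^{1/(p-1)}$.

\begin{lem}\label{ground}
The function $h$ in \eqref{h} minimizes $\E(f)$ subject to $f(0)=1$, and
\begin{equation}\label{tail}
\int_{X_x}h^p(\kappa^p\,dr+d\mu)=\E(h;X_x)=c(x)h(x)^p\qquad\text{for all }x\in X.
\end{equation}
\end{lem}
\begin{proof}
By reflexivity and strict convexity there is a unique minimizer. Denote it by $h$ for the moment. The function $x\mapsto\min_{[0,x]}|h|$ has no larger energy, so $h$ is nonnegative and nonincreasing along rays. Replacing $h$ on $X_x$ by $h(x)f$, where $f(x)=1$, and using \eqref{cap}, we get $\E(h;X_x)=c(x)h(x)^p$.

Let $[x,y]$ lie inside an edge, with $|x|<|y|$. Let $\psi$ vanish off $X_x$, equal $1$ on $X_y$, and be affine in $r$ on $[x,y]$. The first variation in the direction $h\psi$ gives
$$\int_X\psi\,(|Dh|^pdr+h^pd\mu)=\frac1{r([x,y])}\int_{[x,y]}|Dh|^{p-1}h\,dr.$$
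Letting $y\to x$, we obtain $ch^p=|Dh|^{p-1}h$ a.e. Thus $Dh=-\kappa h$ a.e.\ on $\{h>0\}$. Since $\kappa$ is locally bounded, $h$ cannot reach zero. It is therefore given by \eqref{h}, and \eqref{tail} follows.
\end{proof}

\begin{rem}\label{riccati}
By \eqref{tail}, $c$ is absolutely continuous inside each edge and satisfies
$$c'=(p-1)\lambda^{p'}\mu^{1-p'}c^{p'}-\mu .$$
At a vertex, $c$ equals both its limit along the incoming edge, if there is one, and the sum of its limits along the outgoing edges. It is the least nonnegative function with these properties. Indeed, let $c_1$ be another one and define $h_1$ from $c_1$ by \eqref{h}. Then $d(c_1h_1^p)=-|Dh_1|^pdr-h_1^pd\mu$ on each edge. Integration gives $\E(h_1;X_x)\le c_1(x)h_1(x)^p$, and so $c\le c_1$ by \eqref{cap}.
\end{rem}

Let $\widetilde X$ be the tree $X$ with the same metric and with the measure $h^pd\mu$. It satisfies our standing assumptions, and on $\widetilde X$ the role of $dr$ is played by $d\rho$.

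\begin{thm}\label{iso}
Let $f=hu$. Then, with both sides possibly infinite,
\begin{equation}\label{isoeq}
\E(f)\approx c(0)|u(0)|^p+\int_Xh^p|Du|^p\,dr .
\end{equation}
Thus $f\mapsto f/h$ is an isomorphism of $N^{1,p}(X)$ onto $\dot N^{1,p}(\widetilde X)$. Moreover,
\begin{equation}\label{hardyk}
\int_X\kappa^p|f|^p\,dr\lesssim\E(f).
\end{equation}
\end{thm}
\begin{proof}
Let $d\beta=h^p(\kappa^pdr+d\mu)$, so that $\beta(X_y)=c(y)h(y)^p$. Let $u_n$ equal $u$ on $X^n$, and equal the constant $u(x)$ on $X_x$ whenever $|x|=n$. Integrate the identity $|u_n(z)|^p=|u(0)|^p+\int_{[0,z]}D|u_n|^p\,dr$ with respect to $d\beta(z)$. By Fubini's theorem,
\begin{equation}\label{identity}
A_n+B_n=c(0)|u(0)|^p+p\int_{X^n}(\kappa|f|)^{p-1}\operatorname{sgn}(f)\,hDu\,dr,
\end{equation}
where
$$A_n=\int_{X^n}\kappa^p|f|^pdr<\infty,\qquad B_n=\int_{X^n}|f|^pd\mu+\sum_{|x|=n}c(x)|f(x)|^p.$$
We also have $hDu=Df+\kappa f$.

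Let $Q$ be the right-hand side of \eqref{isoeq}, and suppose that $Q<\infty$. By \eqref{identity} and H\"older's inequality, $A_n+B_n\le Q+pA_n^{1/p'}Q^{1/p}$. Hence $A_n+B_n\lesssim Q$. Letting $n\to\infty$ and using $Df=hDu-\kappa f$, we get $\E(f)\lesssim Q$.

Suppose next that $\E(f)<\infty$. By \eqref{cap}, both $B_n$ and $c(0)|u(0)|^p$ are at most $\E(f)$. Substituting $hDu=Df+\kappa f$ in \eqref{identity} gives
$$(p-1)A_n\le B_n+pA_n^{1/p'}\|Df\|_{L^p(r)}\le\E(f)+pA_n^{1/p'}\E(f)^{1/p}.$$
Hence $A_n\lesssim\E(f)$. This proves \eqref{hardyk}, and then $Q\lesssim\E(f)$.
\end{proof}

\begin{cor}\label{hzero}
Every $f\in N^{1,p}(X)$ has limit $0$ q.e.\ on $\{\xi:h(\xi)=0\}$.
\end{cor}
\begin{proof}
For q.e.\ $\xi$ the limit $f(\xi)$ exists and, by \eqref{hardyk}, $\int_{[0,\xi)}\kappa|f|\,dr<\infty$. If $h(\xi)=0$, then $\int_{[0,\xi)}\kappa\,dr=\infty$, which forces $f(\xi)=0$.
\end{proof}

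The next proposition is essentially contained in \cite{ARS,COV}. We include a short proof.

\begin{prop}\label{hardy}
Let $\sigma$ be a finite Borel measure on $\bx$, let $1\le q<\infty$, and put $H\varphi(\xi)=\int_{[0,\xi)}\varphi\,d\rho$. The inequality
\begin{equation}\label{H}
\|H\varphi\|_{L^q(\sigma)}\le C\|\varphi\|_{L^p(\rho)},\qquad\varphi\ge0,
\end{equation}
is equivalent to condition (1) of Theorem \ref{bounded} if $p\le q$, and to condition (2) if $q<p$.
\end{prop}
\begin{proof}
Let $p\le q$. Write $\psi_y$ for the $\sigma$-average of $\psi\ge0$ over $I_y$ (zero if $\sigma(I_y)=0$), and put $d\tau(y)=\sigma(I_y)^{p'}d\rho(y)$. The dual form of \eqref{H} is
$$\int_X\psi_y^{p'}d\tau(y)\le C\|\psi\|_{L^{q'}(\sigma)}^{p'}.$$
The choice $\psi=\chi_{I_x}$ gives (1). Conversely, assume (1) and let $M\psi(\xi)=\sup_{y\in[0,\xi)}\psi_y$. Up to vertices, $\{y:\psi_y>t\}$ is a union of edges. Apply (1) to those of these edges that come first along rays, letting $x$ tend to the initial vertex. Since $p'/q'\ge1$, summation gives $\tau(\{\psi_y>t\})\le C\sigma(\{M\psi>t\})^{p'/q'}$. By Chebyshev's inequality,
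$$\int_X\psi_y^{p'}d\tau\le C\|M\psi\|_{L^{q'}(\sigma)}^{p'-q'}\int_0^\infty t^{q'-1}\sigma(\{M\psi>t\})\,dt\le C\|M\psi\|_{L^{q'}(\sigma)}^{p'}.$$
Doob's maximal inequality finishes this case.

Let $q<p$. Put $\theta=q(p-1)/(p-q)$ and $W(x)=\int_{[0,x]}\sigma(I_y)^{p'-1}d\rho(y)$. For $\sigma$-a.e.\ $\xi$,
$$H\varphi(\xi)\le W(\xi)^{1/p'}\Big(\int_{[0,\xi)}\frac{\varphi(y)^p}{\sigma(I_y)}\,d\rho(y)\Big)^{1/p}.$$
So (2) implies \eqref{H}, by H\"older's inequality and \eqref{fubini}. Conversely, let $\alpha=\theta/q\ge1$, $\varphi=\frac d{d\rho}\min\{W,N\}^\alpha$ and $J=\int_\bx\min\{W,N\}^\theta d\sigma<\infty$. Then $\|H\varphi\|^q_{L^q(\sigma)}=J$. Since $(\alpha-1)p+1=\theta$, \eqref{fubini} gives $\|\varphi\|_{L^p(\rho)}^p=\alpha^pJ/\theta$. Thus \eqref{H} implies $J^{1/q}\le CJ^{1/p}$, and $J$ is bounded independently of $N$.
\end{proof}

\begin{prop}\label{p1}
Let $p=1\le q<\infty$, and suppose that all traces exist. Then $\Tr:N^{1,1}(X)\to L^q(\nu)$ is bounded if and only if condition (3) of Theorem \ref{bounded} holds.
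\end{prop}
\begin{proof}
An admissible set $U$ has at most two boundary points on each edge. To each $x\in{\rm bd}\,U$ attach a short segment $J_x$ outside $U$. Let $f$ equal $1$ on $U$, decrease to $0$ affinely in $s$ on each $J_x$, and vanish elsewhere. Then $\Tr f=1$ on $U^\infty$, and
$$\E(f)\le\mu(U)+\sum_{x\in{\rm bd}\,U}\Big(\mu(J_x)+\frac{\mu(J_x)}{\int_{J_x}ds}\Big).$$
The term corresponding to $x$ tends to $\mu(x)/\lambda(x)$ as $J_x$ shrinks. Hence boundedness implies (3).

Assume (3) and let $f\in N^{1,1}(X)$. Since $|f|$ maps null sets to null sets, the components $U_i$ of $\{|f|>t\}$ are admissible for a.e.\ $t>0$. A regular point lies on the boundary of at most two of them, and the sets $U_i^\infty$ cover $\{|\Tr f|>t\}$. Therefore
$$\nu(\{|\Tr f|>t\})^{1/q}\le\sum_i\nu(U_i^\infty)^{1/q}\le C\mu(\{|f|>t\})+2C\sum_{|f(x)|=t}\frac{\mu(x)}{\lambda(x)}.$$
Integrate over $t>0$. By Minkowski's inequality, the integral of the left side is at least $\|\Tr f\|_{L^q(\nu)}$. By the one-dimensional area formula, that of the right side is at most $2C\E(f)$.
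\end{proof}

\begin{example}\label{ex1}
Let $X$ be the binary tree and $p>1$. With weights that are constant on edges, the numbers $\mu(e)$ and $r(e)$ can be prescribed freely. Fix a ray $\xi_0$. Let $e_j$ be the edge that leaves it at level $j$, and let $Y_j$ be the branch beginning with $e_j$.

(a) \emph{Existence does not imply boundedness.} Let $\nu$ be uniform, $\mu(X)<\infty$, $\mu(Y_j)\le2^{-j^2}=r(e_j)^{1-p}$, and $r(e)=1$ for all other edges. Then $R_p<\infty$ everywhere, so all traces exist. Let $f_j$ vanish off $Y_j$, equal $1$ on $Y_j\setminus e_j$, and be affine in $r$ on $e_j$. Then $\E(f_j)\le2^{1-j^2}$, while $\|\Tr f_j\|_{L^q(\nu)}^q=2^{-j-1}$. So $\Tr$ is unbounded into every $L^q(\nu)$.

(b) \emph{Side branches matter.} Let $\nu$ be the unit mass at $\xi_0$, let $\mu([0,\xi_0))<\infty$, and let $r(e)=1$ for all edges. Then $R_p(\xi_0)=\infty$. If $\mu(e_j)=1$ for all $j$, then $c$ is bounded below on $[0,\xi_0)$ by \eqref{local}, and all traces exist. If instead $\mu(X)<\infty$, then $c(x)\le\mu(X_x)\to0$ along $[0,\xi_0)$, and some trace fails to exist. The weights on $[0,\xi_0)$ can be the same in the two cases.
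\end{example}

\section{Density}\label{density-results}
In this section $1\le p<\infty$.

\begin{lem}\label{kernel}
A function $f\in N^{1,p}(X)$ belongs to $N^{1,p}_0(X)$ if and only if $f(\xi)=0$ q.e. The same holds for the homogeneous spaces.
\end{lem}
\begin{proof}
Suppose that compactly supported functions $f_n$ satisfy $\sum_n\|f-f_n\|<\infty$. For q.e.\ $\xi$ we have $\sum_n\int_{[0,\xi)}g_{f-f_n}ds<\infty$, and along such a ray
$$\limsup|f|\le|f(0)-f_n(0)|+\int_{[0,\xi)}g_{f-f_n}\,ds\to0\quad\text{as }n\to\infty.$$

For the converse we may assume that $f\ge0$. Choose $0\le g\in L^p(X)$ with infinite integral along every ray on which $f$ does not tend to $0$, and put
$$u_n(x)=\frac1n+\int_{[0,x]}\Big(\frac gn+g_f\chi_{X\setminus X^n}\Big)ds .$$
Outside $X^n$ the function $f-u_n$ is nonincreasing along rays, and it is eventually negative on every ray. Hence $\bx$ is covered by sets $I_x$ such that $f-u_n<0$ on $X_x$. Finitely many of them suffice, so $(f-u_n)_+$ has compact support. Since $u_n\to0$ in $\dot N^{1,p}(X)$, Lemma \ref{min} shows that $f-(f-u_n)_+=\min\{f,u_n\}$ tends to zero in norm.
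\end{proof}

\begin{prop}\label{measure}
If $N^{1,p}_0(X)\ne N^{1,p}(X)$, then $R_p<\infty=S_p$ $\nu$-a.e.\ for some probability measure $\nu$ on $\bx$.
\end{prop}
\begin{proof}
Let $f\in N^{1,p}(X)\setminus N^{1,p}_0(X)$. By Lemma \ref{kernel}, the set on which $f$ has a nonzero limit is not polar. It is covered by the compact sets
$$F_k=\{\xi\in\bx:\ |f|\ge1/k\text{ on }[0,\xi)\setminus X^k\},$$
so some $F_k$ is not polar. Lemma \ref{polar}(c) gives a probability measure $\nu$ on $F_k$ with $R_p<\infty$ a.e. As $f$ does not tend to zero at any point of $F_k$, Proposition \ref{zero} shows that $S_p=\infty$ a.e.
\end{proof}

\begin{example}\label{ex2}
In the notation of Example \ref{ex1}, suppose that
$$r([0,\xi_0))+\mu([0,\xi_0))+\sum_j\big(\mu(e_j)+r(e_j)^{1-p}\big)<\infty.$$
Let $f$ equal $1$ on $[0,\xi_0)$, decrease to $0$ affinely in $r$ on each $e_j$, and vanish elsewhere. Since $\{\xi_0\}$ is not polar, $f\in N^{1,p}(X)\setminus N^{1,p}_0(X)$, whatever the weights on the remaining edges are. If these edges all have measure $1$, then density fails although $\mu(X_x)=\infty$ for every $x$. This cannot happen in the radial case \cite{KNW}. Alternatively, let $\nu$ be uniform, $\mu(X)<\infty$, and $r(e)=(m|_e)^{1-p'}$ on the remaining edges. Then $R_p=\infty$ a.e., so density fails and yet not all traces exist.
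\end{example}

\section{Trace spaces}\label{spaces}
In this section $p>1$ and $\bx$ is not polar. We work with $\dot N^{1,p}(X)$ and $dr$, and apply the results to $\widetilde X$ and $d\rho$ afterwards. Accordingly, $\omega$, $L$, $v$, $x(t,\xi)$ and $E_t$ are here defined as in the introduction, but with $r$ in place of $\rho$.

\begin{lem}\label{equilibrium}
The minimizer $\omega$ exists and is unique, $0<L<\infty$, and polar sets are $\omega$-null. Moreover, $v>0$ on $X$ and $v(\xi)=0$ q.e.
\end{lem}
\begin{proof}
The energy $\int_X\omega(I_x)^{p'}dr$ is positive, strictly convex and weak$^*$ lower semicontinuous. By Lemma \ref{polar}(c) it is finite for some probability measure. This gives the assertions on $\omega$ and $L$.

Put $V=L-v$. Then $V(\xi)$ is the function $R_p$ associated with $\omega$, and $\int V\,d\omega=L$. By Lemma \ref{polar}(b), polar sets are $\omega$-null. If $\omega_1$ is a probability measure of finite energy, differentiating the energy of $(1-t)\omega+t\omega_1$ at $t=0$ gives $\int V\,d\omega_1\ge L$. By Lemma \ref{polar}(c), the compact sets $\{\xi:V(\xi)\le L-\varepsilon\}$ are therefore polar. Thus $V\ge L$ q.e., and consequently $V=L$ $\omega$-a.e.

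Along $\omega$-a.e.\ ray, $V$ increases strictly to $L$. Hence $v(x)>0$ whenever $\omega(I_x)>0$. Since $v$ is constant on each branch whose boundary is $\omega$-null, $v>0$ on $X$. So $V\le L$ on $\bx$, and $v(\xi)=0$ q.e.
\end{proof}

For fixed $t>0$ the sets $I_{x(t,\xi)}$ partition $\bx$ up to an $\omega$-null set, and $E_t$ is the corresponding conditional expectation. Write
$$\bar\phi=\int_\bx\phi\,d\omega,\qquad[\phi]^p=\int_0^\infty\|\phi-E_t\phi\|_{L^p(\omega)}^p\frac{dt}{t^p}.$$
We use Hardy's inequalities, which state that the operators
$$G\mapsto\frac1t\int_0^tG(\tau)\,d\tau\qquad\text{and}\qquad G\mapsto\int_t^\infty G(\tau)\frac{d\tau}\tau$$
have norms $p'$ and $p$ on $L^p(0,\infty)$. The norm estimates below follow the same scheme as those for finite trees in \cite{YYZ}.

\begin{prop}\label{homspace}
Let $a>0$. Equip $\dot N^{1,p}(X)$ with the norm $(a|u(0)|^p+\int_X|Du|^pdr)^{1/p}$. Then the trace with respect to $\omega$ maps this space onto $\{\phi\in L^p(\omega):[\phi]<\infty\}$, normed by $(\min\{a,L^{1-p}\}|\bar\phi|^p+[\phi]^p)^{1/p}$, and it has a linear right inverse. Both operators have norm $\lesssim1$. The kernel of the trace is $\dot N^{1,p}_0(X)$.
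\end{prop}
\begin{proof}
Given $u$, put $U(t,\xi)=u(x(t,\xi))$, and let $\|\cdot\|$ be the norm of $L^p(dt\,d\omega)$ on $(0,\infty)\times\bx$. Along a ray $|dt|=\omega(I_x)^{p'-1}dr$, so \eqref{fubini} gives
\begin{equation}\label{change}
\|\partial_tU\|^p=\int_{\{x:\ \omega(I_x)>0\}}|Du|^p\,dr .
\end{equation}

\emph{Trace.} Let $u\in\dot N^{1,p}(X)$. Then $\phi=\Tr u=U(0+,\cdot)$ exists $\omega$-a.e. By the inequalities of Hardy and H\"older,
\begin{equation}\label{UH}
\|(\phi-U)/t\|\le p'\|\partial_tU\|,\qquad\|\phi-u(0)\|_{L^p(\omega)}\le L^{1/p'}\|\partial_tU\|.
\end{equation}
Since $E_t$ is a contraction on $L^p(\omega)$ that fixes $U(t,\cdot)$, we have $[\phi]\le2\|(\phi-U)/t\|$. Together with \eqref{UH}, this proves the bound for the trace.

\emph{Extension.} Given $\phi$ with $[\phi]<\infty$, put
$$U(t,\xi)=t\int_t^\infty E_\tau\phi(\xi)\,\frac{d\tau}{\tau^2}.$$
This depends only on the point $x(t,\xi)$, and it equals $\bar\phi$ for $t\ge L$. It thus defines a function $u$ on $\{x:\omega(I_x)>0\}$, which we continue by constants to the other branches. With $G=(E_t\phi-\phi)/t$ we have
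$$\frac{U-\phi}t=\int_t^\infty G(\tau,\cdot)\frac{d\tau}\tau,\qquad\partial_tU=\frac{U-\phi}t-G.$$
Hence $\|(U-\phi)/t\|\le p[\phi]$ and $\|\partial_tU\|\le(p+1)[\phi]$. The second bound and \eqref{change} show that $u\in\dot N^{1,p}(X)$. The first then forces $U(0+,\cdot)=\phi$ a.e., because $t^{-p}$ is not integrable at $0$. If $a\le L^{1-p}$, take $u$ as the extension of $\phi$. Otherwise take $u-\bar\phi\,v/L$, which has the same trace and vanishes at the root. Since $\int_X|D(v/L)|^pdr=L^{1-p}$, the required bound holds in both cases.

\emph{Kernel.} Functions in $\dot N_0^{1,p}(X)$ have trace zero by Lemmas \ref{kernel} and \ref{equilibrium}. Conversely, if $\Tr u=0$, then \eqref{fubini} and \eqref{UH} give
$$\int_X|u|^p|D\log v|^p\,dr\le\|U/t\|^p<\infty.$$
So for q.e.\ $\xi$ the limit $u(\xi)$ exists, $\int_{[0,\xi)}|u||D\log v|\,dr<\infty$, and $\log v\to-\infty$ along the ray. Hence $u(\xi)=0$ q.e., and Lemma \ref{kernel} applies.
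\end{proof}

\section{Proofs of Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (3) are Propositions \ref{zero} and \ref{diverge}. By Lemma \ref{polar}(b), every $f\in N^{1,p}(X)$ has a finite limit a.e.\ on $\{R_p<\infty\}$. This applies to the functions $b$ and $w$ of Lemma \ref{bumps}, so $w$ has a positive limit a.e.\ on $\{R_p<\infty=S_p\}$. This proves (2), and the criterion \eqref{criterion} follows.

If $\mu(X)<\infty$, then (1) applied to $f=1$ gives $S_p=\infty$ a.e. If $p=1$ and $x$ is regular, then functions that drop from $1$ to $0$ on a short segment, as in Proposition \ref{p1}, show that $c(x)\le\mu(x)/\lambda(x)$. Hence $R_1\le S_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
The case $p=1$ is Proposition \ref{p1}. Let $p>1$ and $f=hu\in N^{1,p}(X)$. Then $\Tr f=0$ a.e.\ on $\{h=0\}$. This follows from Proposition \ref{zero} where $S_p<\infty$, and from Corollary \ref{hzero} and Lemma \ref{polar}(b) where $R_p<\infty$. On $\{h>0\}$ we have $\Tr f(\xi)=h(\xi)u(\xi)$. Thus $\|\Tr f\|_{L^q(\nu)}=\|u\|_{L^q(\sigma)}$.

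Now $|u(\xi)|\le|u(0)|+H(|du/d\rho|)(\xi)$, with equality if $u(0)=0$ and $u$ is nondecreasing along rays. Also $\int_Xh^p|Du|^pdr=\int_X|du/d\rho|^pd\rho$. By Theorem \ref{iso}, boundedness of the trace is therefore equivalent to \eqref{H}. Apply Proposition \ref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Proposition \ref{measure} gives (i)$\Rightarrow$(ii). If (ii) holds, then by Theorem \ref{main}(2) some $f\in N^{1,p}(X)$ has a positive limit $\nu$-a.e. A set of full measure is not polar by Lemma \ref{polar}(b), so $f\notin N^{1,p}_0(X)$ by Lemma \ref{kernel}.

The set in (iii) is $\{\xi:h(\xi)>0\}$. If it is not polar, then $h\in N^{1,p}(X)\setminus N_0^{1,p}(X)$ by Lemmas \ref{ground} and \ref{kernel}. If it is polar, then Corollary \ref{hzero} and Lemma \ref{kernel} give $N^{1,p}_0(X)=N^{1,p}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
The isomorphism of Theorem \ref{iso} preserves supports, so it maps $N^{1,p}_0(X)$ onto $\dot N^{1,p}_0(\widetilde X)$. Hence $\dot N^{1,p}_0(\widetilde X)\ne\dot N^{1,p}(\widetilde X)$, and by Lemma \ref{kernel} the boundary is not polar with respect to $\widetilde X$. By \eqref{tail}, $\int_Xh^p|D\log h|^pdr\le c(0)$, so $\log h\in\dot N^{1,p}(\widetilde X)$. Therefore $h(\xi)>0$ $\omega$-a.e., and $h^{-1}\Tr f=\Tr(f/h)$. The theorem now follows from \eqref{isoeq} and Proposition \ref{homspace}, applied to $\widetilde X$ with $a=c(0)$.
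\end{proof}

\begin{proof}[Proof of Corollary \ref{radial}]
Here $m(x)=K^{-\lceil|x|\rceil}$. Let $M(a,b)=\mu(\{a<|x|<b\})$. On the part of any ray between the levels $a$ and $b$, we have $\int m^{-1}d\mu=M(a,b)$ and $\int m^{p'-1}dr=R_p(a,b)$.

(1) For $|x|=a<b<\infty$ we claim that
\begin{equation}\label{two}
\big(M(a,b)^{-1/p}+R_p(a,b)^{1/p'}\big)^{-p}\le\frac{c(x)}{m(x)}\le M(a,b)+R_p(a,b)^{1-p}.
\end{equation}
For the upper bound, test with the function that equals $R_p(|y|,b)/R_p(a,b)$ for $|y|\le b$ and vanishes for $|y|>b$. For the lower bound, apply \eqref{local} on each ray through $x$, with $\mu/m$ in place of $\mu$, and integrate the $p$th power over $I_x$ using \eqref{fubini}.

If $\sup_kR_p(t_k,t_{k+1})=\mathcal R<\infty$, choose $b$ with $M(a,b)=1$. Then $R_p(a,b)\le2\mathcal R$, so $S_p$ is bounded by \eqref{two}. If $\mathcal R=\infty$, then $R_p\equiv\infty$. Given $n$, choose $k$ with $R_p(t_k,t_{k+1})\ge n^2$ and split $(t_k,t_{k+1})$ into $n$ intervals with $M=1/n$. One of them, $(a,b)$, has $R_p(a,b)\ge n$. By \eqref{two}, $c(x)/m(x)\le n^{-1}+n^{1-p}$ for $|x|=a$. Hence $S_p\equiv\infty$. Theorem \ref{main} gives the claim.

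(2) By \eqref{fubini} and H\"older's inequality along rays,
$$\int_X|f|^pd\mu\le\mu(X)\int_\bx\sup_{[0,\xi)}|f|^p\,d\nu\lesssim\mu(X)\Big(|f(0)|^p+\varrho_0^{p-1}\int_Xg_f^p\,d\mu\Big).$$
So $N^{1,p}(X)=\dot N^{1,p}(X)$. The boundary is not polar by Lemma \ref{polar}(b), and we may apply Proposition \ref{homspace} to $X$ itself. By uniqueness and symmetry $\omega=\nu$, and then $v(x)=R_p(|x|,\infty)$. Thus $E_t\phi=\phi_n$ for $\varrho_n<t<\varrho_{n-1}$, and $E_t\phi=\bar\phi$ for $t\ge\varrho_0$. Integrating $t^{-p}$ over these intervals gives the stated series.
\end{proof}

\end{document}
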